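\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\mathscr D}
\newcommand{\kol}{\mathscr K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dG}{\mathrm d\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}

\title[Generalized hydrodynamics for trapped hard rods]
{Generalized hydrodynamics for classical and quantum hard rods in a trap}
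\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ hard rods on the line, subject to an external potential and to a weak long-range pair force. We prove that on the Euler scale the gas is described, for all times, by generalized hydrodynamics with a force term. This holds both for the Newtonian dynamics and for the many-body Schr\"odinger equation, without assuming local equilibrium or smoothness of the profile. For compactly supported profiles we obtain the optimal rate $N^{-1/2}$. The convergence applies in particular to quenches from the ground state of a trap.
\end{abstract}

\keywords{generalized hydrodynamics, hard rods, topological interaction, discrepancy, semiclassical limit}
\subjclass[2020]{82C22, 82C10, 35Q83, 81Q20}

\maketitle
\tableofcontents

\section{Introduction}

One-dimensional gases have become a standard testing ground for nonequilibrium statistical mechanics. In the quantum Newton's cradle experiment \cite{KWW}, two clouds of atoms oscillate in a trap and collide many times without thermalizing. Such a gas is close to an integrable system, which conserves the whole distribution of rapidities, and not only mass, momentum and energy.

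The corresponding Euler-scale theory, generalized hydrodynamics, was proposed in 2016 in \cite{CDY,BCDF}. The force term that accounts for a trap was added in \cite{DY}, and the resulting equation agrees well with experiments (see \cite{SBDD} and the review \cite{DGMSV}).

The basic example is the gas of hard rods. Without external forces, its hydrodynamic equation was found in \cite{Pe} and rigorously derived in \cite{BDS} (see also \cite{FFGS,Hu}, and \cite{CS,Ag,BE} for other integrable models). Well-posedness of the general force-free equation is studied in \cite{HD}. The derivations rely on the integrability of the dynamics, which a trap destroys. Cao, Bulchandani and Moore \cite{CBM} simulated trapped rods, found chaotic motion, and pointed out that the equation with a force term was only a hypothesis. The same issue arises for rods with a weak long-range force, the van der Waals model of \cite{KUH}. We are not aware of a proof of the trapped equation for either classical or quantum rods. For quantum gases, the derivation of Euler equations in \cite{NY} is conditional on an ergodicity assumption.

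Here we prove this hypothesis, for classical rods (Theorem \ref{thm:cl}) and for quantum rods (Theorem \ref{thm:q}, the main result). We allow any external potential that is bounded below and has bounded second derivative, together with a long-range pair potential. The results hold on every finite macroscopic time interval and for discontinuous profiles. The initial state, pure or mixed, is only required to have a macroscopic profile.

The idea comes from the work of Benedetto, Paul and Rossi \cite{BPR} on flocking models with topological interaction, which builds on \cite{BCR}. There, a force depending on the rank of the agents is controlled by a discrepancy between the empirical measure and the limit. The discontinuities of the force are harmless because the \emph{limit} density gives little mass to thin shells. We observe that trapped rods are a topological system. Once their lengths are removed, the rods become points that cross freely, and the force on a point depends on its rank. This contraction is classical (see \cite{BDS,DSY}, and \cite{Na,Gi} for the quantum case). The argument of \cite{BPR} then gives the Newtonian result quickly. For a harmonic trap and no pair force, the contracted system is a one-dimensional gravitating gas, of the type treated by Hauray \cite{Ha}.

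The quantum case needs new arguments. There are no trajectories to couple, and the contracted potential is an $N$-body function with discontinuous gradient. It is therefore outside the scope of derivations of the Vlasov equation from two-body Hamiltonians, such as \cite{NS,Sp,CLS,CSZZ}. We use a discrepancy in phase space, whose class of test functions is stable under the limit flow. We then estimate the commutator with the potential by the number of particles in a shell of width $\sqrt\hbar$. The Pauli principle enters through trace norm bounds, as in \cite{BPS}. We apply it after freezing the particle responsible for each jump of the force.

Section \ref{sec:2} introduces the model and the limit equation. Sections \ref{sec:3} and \ref{sec:4} treat the classical and the quantum dynamics. In Section \ref{sec:5} we construct initial states for every profile allowed by the Pauli principle, and we show that ground states of traps satisfy our assumption. The Appendix proves well-posedness of the limit equation.

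\section{Model and general framework}
\label{sec:2}

Fix $a>0$ and two potentials $V,W\in C^2(\R)$, with $W$ even and bounded, such that
\begin{equation}
\label{eq:hyp}
\inf V>-\infty,\qquad \|V''\|_\infty<\infty,\qquad \sup_x\,(1+x^2)|W''(x)|<\infty .
\end{equation}
We consider $N\ge2$ rods of length $a/N$. Their positions lie in the closure of $\Omega_N=\{x\in\R^N: x_{k+1}-x_k>a/N\ \text{for all }k<N\}$, and their energy is
\begin{equation}
\label{eq:H}
H_N=\sum_{k=1}^N\Big(\frac{p_k^2}2+V(x_k)\Big)+\frac1N\sum_{k<l}W(x_k-x_l).
\end{equation}
Classical rods exchange their momenta when they touch. For quantum rods we set
\[
p_k=-\ii\hbar\,\partial_{x_k},\qquad \hbar=1/N,
\]
and $H_N$ is the Dirichlet realization of \eqref{eq:H} on $L^2(\Omega_N)$. This covers both bosons and fermions. Multiplying space and time by $N$ gives rods of length $a$, Planck constant $1$, and potentials varying on the scale $N$. Thus \eqref{eq:H} is the Euler scaling at a fixed microscopic interaction.

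The density $f_t(x,p)$ of rods with position $x$ and rapidity $p$ is expected to solve
\begin{equation}
\label{eq:GHD}
\partial_tf+\partial_x(v^{\rm eff}f)-(V'+W'*\rho)\,\partial_pf=0,\qquad
v^{\rm eff}=\frac{p-aj}{1-a\rho},
\end{equation}
where $\rho=\int f\de p$ and $j=\int pf\de p$. We call a probability density $f$ on $\R^2$ an \emph{admissible profile} if, for some $M$,
\[
f(x,p)\le M\e^{-(x^2+p^2)/M},\qquad a\rho\le1-1/M .
\]
A \emph{solution} on $[0,T]$ is a weakly continuous family of admissible profiles, with a common $M$, that satisfies \eqref{eq:GHD} in the sense of distributions.

We now pass to the contracted coordinates $y_k=x_k-ak/N$. For $Y\in\R^N$, let $\sigma_Y=\frac1N\sum_i\delta_{y_i}$, and let $F_Y$ be its distribution function. Let $y_{(1)}\le\dots\le y_{(N)}$ be the ordered components of $Y$, and set
\[
U_N(Y)=\sum_kV(x_k)+\frac1N\sum_{k<l}W(x_k-x_l),\qquad x_k=y_{(k)}+\frac{ak}N .
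\]
The function $U_N$ is symmetric and locally Lipschitz, and it is $C^2$ where the $y_i$ are distinct. If the labels follow the momenta through the collisions, the classical dynamics becomes
\begin{equation}
\label{eq:newton}
\dot y_i=p_i,\qquad \dot p_i=-\partial_iU_N(Y).
\end{equation}
In the quantum case, we contract and extend the wave function by antisymmetry. This is a unitary map onto the antisymmetric space $L^2_a(\R^N)$, and it turns $H^1_0(\Omega_N)$ into $H^1\cap L^2_a$. We therefore identify
\begin{equation}
\label{eq:Hq}
H_N=-\frac{\hbar^2}2\Delta+U_N(Y)\quad\text{on }L^2_a(\R^N).
\end{equation}

Profiles are contracted in the same way. If $G$ is the distribution function of $\rho$, set
\begin{equation}
\label{eq:contr}
y=x-aG(x),\qquad g(y,p)=\frac{f(x,p)}{1-a\rho(x)} .
\end{equation}
Let $\sigma=\int g\de p$, with distribution function $F$. Then $f\de x\de p=g\de y\de p$, and
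\[
x=X(y):=y+aF(y),\qquad 1+a\sigma(y)=\frac1{1-a\rho(x)} .
\]
Hence \eqref{eq:contr} is a bijection between admissible profiles and probability densities $g$ with a Gaussian upper bound. Empirical measures of rods converge weakly to $f$ if and only if the contracted ones converge weakly to $g$. Indeed, in either case the spatial distribution functions converge uniformly.

For any probability measure $\sigma$ on $\R$, with distribution function $F$ and quantile function $F^{-1}$, define
\begin{equation}
\label{eq:E}
\cE[\sigma](y)=V'\big(y+aF(y)\big)+\int_0^1W'\big(y+aF(y)-F^{-1}(m)-am\big)\de m .
\end{equation}
When $\sigma$ comes from an admissible profile, $\cE[\sigma]=(V'+W'*\rho)\circ X$.

\begin{thm}[The limit equation]
\label{thm:wp}
For every admissible $f_0$ and every $T>0$, equation \eqref{eq:GHD} has exactly one solution on $[0,T]$ with initial datum $f_0$. Its contracted profile $g_t$ is the push-forward of $g_0$ by $\Phi_{t,0}$, where $\Phi_{t,s}$ is the flow from time $s$ to time $t$ of
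\begin{equation}
\label{eq:char}
\dot y=p,\qquad\dot p=-E_t(y),\qquad E_t:=\cE[\sigma_t].
\end{equation}
Moreover $S:=\sup_{t\le T}\|\sigma_t\|_\infty<\infty$. The field $E_t$ is continuous in $t$ and uniformly Lipschitz in $y$, and the maps $\Phi_{t,s}$ are area-preserving and uniformly Lipschitz. If $f_0$ has compact support, the supports of the $g_t$ stay in a compact set.
\end{thm}

The proof is in the Appendix. From now on $f_0$ and $T$ are fixed. Constants $C$ may depend on $a,V,W,f_0,T$ and on the window $\varphi$ of Section \ref{sec:4}, but not on $N$ or on the microscopic state.

The next lemma collects the estimates on the force. Item iv) is the one-dimensional form of the shell inequality of \cite{BCR,BPR}.

\begin{lem}
\label{lem:force}
Let $\sigma,\sigma_1,\sigma_2$ be probability measures on $\R$, with distribution functions $F,F_1,F_2$. The following hold, with $C$ depending only on $a,V,W$.
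\begin{enumerate}[i)]
\item $|\cE[\sigma](y)|\le C(1+|y|)$, and
\[
|\cE[\sigma](y)-\cE[\sigma](y')|\le C\big(|y-y'|+|F(y)-F(y')|\big).
\]
\item For every $y$,
\[
|\cE[\sigma_1](y)-\cE[\sigma_2](y)|\le C|F_1(y)-F_2(y)|+C\int\frac{|F_1(\eta)-F_2(\eta)|}{1+(y-\eta)^2}\de\eta .
\]
\item If the $y_i$ are distinct, then $|\partial_iU_N(Y)-\cE[\sigma_Y](y_i)|\le C/N$.
\item If $\sigma$ has density at most $S$, and $\sigma_1,\sigma_2$ have a coupling concentrated on $\{|y_1-y_2|\le\delta\}$, then
\[
|F_1(y)-F(y)|\le\max_\pm|F_2(y\pm\delta)-F(y\pm\delta)|+S\delta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Item i) holds because $V''$, $W'$ and $W''$ are bounded.

For ii), first replace $F_1(y)$ by $F_2(y)$ in \eqref{eq:E}, at a cost $C|F_1(y)-F_2(y)|$. By \eqref{eq:hyp}, the remaining difference is at most the integral of $C(1+(y-\eta)^2)^{-1}$ over the pairs $(m,\eta)$ with $\eta$ between $F_1^{-1}(m)$ and $F_2^{-1}(m)$. For almost every $\eta$, these $m$ form a set of measure $|F_1(\eta)-F_2(\eta)|$.

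For iii), let $y_i=y_{(k)}$. Then $x_k=y_i+aF_Y(y_i)$ and, since $W'(0)=0$,
\begin{equation}
\label{eq:dU}
\partial_iU_N(Y)=V'(x_k)+\frac1N\sum_lW'(x_k-x_l).
\end{equation}
It remains to note that $|F_Y^{-1}(m)+am-x_l|\le a/N$ for $\frac{l-1}N<m\le\frac lN$.

Item iv) follows from $F_2(y-\delta)\le F_1(y)\le F_2(y+\delta)$.
\end{proof}

\section{Convergence of the classical dynamics}
\label{sec:3}

To include degenerate collisions, we call \emph{motion} any Filippov solution of \eqref{eq:newton}. This means that $\dot y_i=p_i$ and that, for almost every $t$, the vector $(-\dot p_i)_i$ lies in the convex hull of the limit values of $\nabla U_N$ at $Y(t)$. A global motion exists for every initial datum \cite{Fi}, and every elastic evolution with isolated binary collisions is a motion. Let $\mu^N_t=\frac1N\sum_k\delta_{(x_k(t),p_k(t))}$ be the empirical measure of the rods.

\begin{thm}[From Newton to generalized hydrodynamics]
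\label{thm:cl}
Let $f_t$ be the solution with admissible datum $f_0$, and let $t\in[0,T]$.
\begin{enumerate}[i)]
\item For any sequence of motions, if $\mu_0^N$ converges weakly to $f_0$, then $\mu^N_t$ converges weakly to $f_t$.
\item If the contracted initial points $(y_i,p_i)$ are independent with law $g_0$, then, for any measurable choice of motions and any bounded Lipschitz $\psi$,
\[
\Big(\EE\Big|\int\psi\de(\mu^N_t-f_t)\Big|^2\Big)^{1/2}\le C\,\frac{\|\psi\|_\infty+\Lip(\psi)}{\sqrt N}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Write $z_i=(y_i,p_i)$, and let $\bar z_i(t)=\Phi_{t,0}(z_i(0))$ be the independent particles with the same initial data. Set
\[
\delta(t)=\max_i|z_i(t)-\bar z_i(t)|,\qquad \kappa(t)=\|F_{\bar Y(t)}-F_t\|_\infty .
\]
By Lemma \ref{lem:force} iv), $\|F_{Y(t)}-F_t\|_\infty\le\kappa(t)+S\delta(t)$. By items ii) and iii), for distinct $y_i$,
\[
|\partial_iU_N(Y)-E_t(y_i)|\le C\big(\|F_Y-F_t\|_\infty+N^{-1}\big).
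\]
The right-hand side is continuous in $Y$, again by item iv). So the bound also holds for all the Filippov values of the gradient. Since $E_t$ is Lipschitz, we get $\delta(t)\le C\int_0^t(\delta+\kappa+N^{-1})\de s$. Gr\"onwall's lemma gives
\[
\delta(t)\le C\Big(N^{-1}+\int_0^t\kappa(s)\de s\Big).
\]

The rod with momentum $p_i$ is located at $y_i+ar$, for some $r\in[F_Y(y_i-),F_Y(y_i)]$. This point is within $C(\delta+\kappa)$ of $X_t(\bar y_i)$. Hence
\begin{equation}
\label{eq:clfinal}
\Big|\int\psi\de\mu_t^N-\frac1N\sum_i\psi\big(X_t(\bar y_i),\bar p_i\big)\Big|
\le C\Lip(\psi)\Big(\frac1N+\kappa(t)+\int_0^t\kappa\de s\Big).
\end{equation}

In case i), the empirical measure of the $\bar z_i(s)$ converges weakly to $g_s$ for every $s$. As $F_s$ is continuous, $\kappa(s)\to0$, and dominated convergence concludes the proof. In case ii), the $\bar z_i(s)$ are independent with law $g_s$. The Dvoretzky--Kiefer--Wolfowitz inequality $\mathbb P(\kappa(s)>r)\le2\e^{-2Nr^2}$ (see \cite{Ma}) gives $\EE\kappa(s)^2\le1/N$. The average in \eqref{eq:clfinal} has mean $\int\psi f_t$ and variance at most $\|\psi\|_\infty^2/N$.
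\end{proof}

\section{Convergence of the quantum dynamics}
\label{sec:4}

A \emph{state} is a density operator $R$ on $L^2_a(\R^N)$. It evolves as $R_t=\mathcal U_tR_0\,\mathcal U_t^*$, with $\mathcal U_t=\e^{-\ii tH_N/\hbar}$. For a bounded operator $B$ we set
\[
\|B\|_R=(\tr RB^*B)^{1/2},\qquad\text{so that}\qquad\|B'B\|_R\le\|B'\|\,\|B\|_R .
\]
If $B$ is a function of $Y$, then $\|B\|_R$ is its $L^2$ norm under the law of the positions.

The momenta $-\ii\hbar\partial_{y_i}$ are the rapidities of the rods: when $V=W=0$, all their symmetric functions are conserved. We measure them jointly with the positions by means of coherent states. Fix a real $\varphi\in C_c^\infty(-1,1)$ with $\|\varphi\|_2=1$. For $z=(q,p)\in\R^2$ let
\[
\varphi_z(y)=\hbar^{-1/4}\varphi\Big(\frac{y-q}{\sqrt\hbar}\Big)\e^{\ii py/\hbar},\qquad\pi_z=|\varphi_z\rangle\langle\varphi_z| .
\]
Then $(2\pi\hbar)^{-1}\int\pi_z\de z$ is the identity. The Husimi function
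\[
(2\pi\hbar)^{-N}\tr\big(R\,\pi_{z_1}\otimes\dots\otimes\pi_{z_N}\big)
\]
is thus the density of a random configuration $Z=(z_1,\dots,z_N)$. We write $\EE_R$ for the expectation and $Q=(q_1,\dots,q_N)$. The contracted and the physical empirical measures are
\[
\nu_Z=\frac1N\sum_i\delta_{z_i},\qquad\mu_Z=\frac1N\sum_i\delta_{(q_i+aF_Q(q_i),\,p_i)} .
\]
Integrating out the momenta shows that $Q$ has the law of the true positions $Y$ plus independent shifts. So $Q$ and $Y$ can be coupled with
\begin{equation}
\label{eq:couple}
\max_i|q_i-y_i|\le\sqrt\hbar .
\end{equation}

We define the discrepancy between a state and a contracted profile as
\begin{equation}
\label{eq:disc}
\disc(R,g)=\sup_b\Big(\EE_R\Big|\int b\de(\nu_Z-g)\Big|^2\Big)^{1/2}.
\end{equation}
The supremum runs over real, compactly supported Lipschitz functions with $\|\nabla b\|_1\le1$. By the Sobolev inequality, these satisfy $\|b\|_2\le1$. Approximating indicator functions, we get for every disc or rectangle $\Lambda$
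\begin{equation}
\label{eq:per}
\big(\EE_R|\nu_Z(\Lambda)-g(\Lambda)|^2\big)^{1/2}\le\mathrm{Per}(\Lambda)\,\disc(R,g).
\end{equation}

\begin{thm}[From Schr\"odinger to generalized hydrodynamics]
\label{thm:q}
Let $f_t$ be the solution with admissible datum $f_0$, and let $R_0$ be any state. Set $\eps_N=\disc(R_0,g_0)+N^{-1/2}$ and
\[
\eta_N=\begin{cases}\eps_N&\text{if $f_0$ has compact support},\\
\eps_N\exp\big(C\sqrt{|\log\eps_N|}\big)&\text{otherwise.}\end{cases}
\]
\begin{enumerate}[i)]
\item For all $t\in[0,T]$, $\disc(R_t,g_t)\le C\eta_N$.
\item For all $t\in[0,T]$ and all compactly supported Lipschitz $\psi(x,p)$ and $\chi(x)$,
\begin{gather*}
\Big(\EE_{R_t}\Big|\int\psi\de(\mu_Z-f_t)\Big|^2\Big)^{1/2}\le C_\psi\,\eta_N,\\
\Big\|\frac1N\sum_k\chi(x_k)-\int\chi\rho_t\de x\Big\|_{R_t}\le C_\chi\,\eta_N,
\end{gather*}
where the $x_k$ are the position operators of the rods.
\item If $\mu_Z\to f_0$ weakly in probability under a sequence of states $R_0$, then $\eps_N\to0$. Consequently $\mu_Z\to f_t$ weakly in probability under $R_t$, for every $t$.
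\end{enumerate}
\end{thm}

\begin{oss}
Proposition \ref{prop:states} below gives states with $\eps_N\le CN^{-1/2}$. For compactly supported profiles the resulting rate in i) is optimal. Indeed, take a disc $\Lambda$ with $g(\Lambda)=1/(2N)$, centered at a Lebesgue point where $g>0$. Its perimeter is $O(N^{-1/2})$, and $|\nu_Z(\Lambda)-g(\Lambda)|\ge1/(2N)$ for every $Z$. By \eqref{eq:per}, $\disc(R,g)\ge c(g)N^{-1/2}$ for every state.
\end{oss}

\begin{oss}
The theorem can be iterated, so it covers finitely many sudden changes of the potentials. The constants grow with $T$, and we make no claim about the time scales on which the gas may thermalize.
\end{oss}

We need some notation. For an operator $B$ on $L^2(\R)$, let $B^{(i)}$ be its action on the $i$-th variable, and let $\dG(B)=\sum_iB^{(i)}$. Set
\[
\Op(b)=\int b(z)\pi_z\frac{\de z}{2\pi\hbar},\qquad
A[b]=\frac1N\dG(\Op(b))=\frac1{2\pi}\int b(z)\,\dG(\pi_z)\de z .
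\]

\begin{lem}
\label{lem:pauli}
\begin{enumerate}[i)]
\item Let $\Theta,\Psi\in L^2_a(\R^n)$, let $B$ be trace class on $L^2(\R)$, and let $w$ be a bounded function of $y_2,\dots,y_n$. Then
\[
n\,|\langle\Theta,wB^{(1)}\Psi\rangle|\le\|w\|_\infty\|B\|_{\tr}\|\Theta\|\|\Psi\| .
\]
In particular $\|\dG(B)\|\le\|B\|_{\tr}$ and $\|A[b]\|\le\|b\|_1/(2\pi)$.
\item For real, bounded, compactly supported $b$ and $c\in\R$,
\[
0\le\EE_R\Big|\int b\de\nu_Z-c\Big|^2-\|A[b]-c\|_R^2\le\frac{\|b\|_2^2}{2\pi N}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the singular value decomposition, it suffices to prove i) for $B=|e\rangle\langle e'|$. The left-hand side is then $|\langle\mathsf a(e)\Theta,w\,\mathsf a(e')\Psi\rangle|$. Here $\mathsf a(e)\Psi=\sqrt n\int\bar e(y)\Psi(y,\cdot)\de y$ is the fermionic annihilation operator, whose norm is at most $\|e\|$.

For ii), expand both squares. The terms with two different particles agree, so the difference is $N^{-2}\tr\big(R\,\dG(\Op(b^2)-\Op(b)^2)\big)$. Since $\Op(b)$ is the compression of the multiplication by $b$, we have $0\le\Op(b^2)-\Op(b)^2\le\Op(b^2)$. Finally, $\tr\Op(b^2)=N\|b\|_2^2/(2\pi)$.
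\end{proof}

The force is controlled by the spatial discrepancy
\[
\kol_t(R)=\sup_y\|F_Y(y)-F_t(y)\|_R .
\]
The next lemma is the central estimate. It shows that, despite the jumps of $\nabla U_N$, this quantity also controls the quantum corrections.

\begin{lem}
\label{lem:comm}
Let $b$ be Lipschitz with compact support, and let $t\in[0,T]$. Then
\[
\frac\ii\hbar\big[H_N,A[b]\big]=A[p\,\partial_qb-E_t(q)\,\partial_pb]+\mathcal R_t[b],
\]
where $\mathcal R_t[b]$ is a bounded operator such that, for every state $R$,
\[
\|\mathcal R_t[b]\|_R\le C\|\nabla b\|_1\big(\kol_t(R)+\sqrt\hbar\big).
\]
\end{lem}

\begin{proof}
The antisymmetric $C_c^\infty$ functions are a core for \eqref{eq:Hq} (see \cite[Theorem X.28]{RS}), and $A[b]$ preserves them. We compute on this core. Since the result is bounded, the identity extends to the domain of $H_N$.

\emph{Step 1: the commutator.} Let $P=-\ii\hbar\partial_y$. We have $\frac\ii\hbar[P,\pi_z]=-\partial_q\pi_z$. An integration by parts in $q$ gives
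\[
\frac\ii\hbar\Big[\frac{P^2}2,\Op(b)\Big]=\Op(p\,\partial_qb)+\int\partial_qb\;J_z\frac{\de z}{2\pi\hbar},
\]
where $J_z=\frac12\big((P-p)\pi_z+\pi_z(P-p)\big)$. Note that $\|J_z\|_{\tr}\le\|(P-p)\varphi_z\|=\sqrt\hbar\,\|\varphi'\|_2$.

For the potential, freeze $Y'=(y_2,\dots,y_N)$ and set $u(\xi)=U_N(\xi,Y')$. Then
\[
u(y)-u(y')=(y-y')\,m(y,y'),\qquad m(y,y')=\int_0^1u'\big(y'+s(y-y')\big)\de s .
\]
The kernel of $\pi_z$ satisfies $\partial_p\pi_z(y,y')=\frac\ii\hbar(y-y')\pi_z(y,y')$. Writing $\circ$ for the pointwise product of kernels and integrating by parts in $p$, we get
\[
\frac\ii\hbar[u,\Op(b)]=-\int\partial_pb\;\,m\circ\pi_z\frac{\de z}{2\pi\hbar}.
\]
Summing over the particles, we obtain the stated identity with
\[
\mathcal R_t[b]=\frac1{2\pi}\int\big(\partial_qb\;\dG(J_z)-\partial_pb\;T_z\big)\de z,\qquad
T_z=\sum_i\big((m-E_t(q))\circ\pi_z\big)^{(i)} .
\]
In the $i$-th term, $m$ depends on the variables other than $y_i$. Since $\|\dG(J_z)\|\le C\sqrt\hbar$, it remains to prove, uniformly in $z$, that
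\begin{equation}
\label{eq:Tz}
\|T_z\|_R\le C\big(\kol_t(R)+\sqrt\hbar\big).
\end{equation}

\emph{Step 2: decomposition into steps.} Fix $z$. Let $q_\pm=q\pm\sqrt\hbar$ and $I=[q_-,q_+]$, so that the kernel of $\pi_z$ is supported in $I\times I$. By \eqref{eq:dU}, $|u''|\le C$ away from the points $y_j$, $j\ge2$. When $\xi$ crosses $y_j$, only the two rods involved are displaced, each by $a/N$. Hence $u'$ has a jump $\beta_j(Y')$ there, with $|\beta_j|\le C/N$. For almost every $Y'$ and almost every $\xi\in I$,
\[
u'(\xi)=u'(q_-)+\int_Iu''(\eta)\one_{\xi>\eta}\de\eta+\sum_{j\ge2}\beta_j\one_I(y_j)\one_{\xi>y_j}.
\]
Let $\theta_\eta(y,y')$ be the fraction of the segment joining $y$ and $y'$ that lies to the right of $\eta$, and set $B_\eta=\theta_\eta\circ\pi_z$. Averaging the last formula over that segment gives
\begin{equation}
\label{eq:steps}
m\circ\pi_z=u'(q_-)\pi_z+\int_Iu''(\eta)B_\eta\de\eta+\sum_{j\ge2}\beta_j\one_I(y_j)B_{y_j}.
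\end{equation}

We claim that
\begin{equation}
\label{eq:Beta}
\sup_{\eta\in I}\|B_\eta\|_{\tr}\le C .
\end{equation}
Split the kernel into four blocks, according to the side of $\eta$ on which $y$ and $y'$ lie. The block $y,y'<\eta$ vanishes. The block $y,y'>\eta$ has rank one and trace norm at most $1$. The other two blocks are adjoint to each other. For $y=\eta+\sqrt\hbar\,s$ and $y'=\eta-\sqrt\hbar\,s'$, with $0<s,s'\le2$, we have
\[
\theta_\eta(y,y')=\frac s{s+s'}=\int_0^\infty s\e^{-\lambda s}\,\e^{-\lambda s'}\de\lambda .
\]
This writes the block as an integral of rank-one operators. Their norms are at most
\[
\|\varphi\|_\infty^2\,\|s\e^{-\lambda s}\|_{L^2(0,2)}\|\e^{-\lambda s}\|_{L^2(0,2)}\le C(1+\lambda)^{-2},
\]
which proves \eqref{eq:Beta}.

\emph{Step 3: the shell estimate.} Set $r_1(Y)=u'(q_-)-\cE[\sigma_Y](q_-)$, and define $r_i$ in the same way with particle $i$ in place of particle $1$. Moving one point to $q_-$ changes $F_Y$ by at most $1/N$. So Lemma \ref{lem:force} ii) and iii) give $|r_i|\le C/N$. By \eqref{eq:steps},
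\begin{equation}
\label{eq:split}
T_z=\dG(\pi_z)\big(\cE[\sigma_Y](q_-)-E_t(q)\big)+\sum_i\pi_z^{(i)}r_i+T^{\rm reg}+T^{\rm jump},
\end{equation}
where $T^{\rm reg}$ and $T^{\rm jump}$ come from the last two terms of \eqref{eq:steps}. Lemma \ref{lem:pauli} i) and \eqref{eq:Beta} give $\|\dG(\pi_z)\|\le1$ and $\|T^{\rm reg}\|\le C|I|\le C\sqrt\hbar$.

Let $n_I=\sigma_Y(I)$. For antisymmetric $\Theta$ and every $j$ we have $\|\one_I(y_j)\Theta\|^2=\langle\Theta,n_I\Theta\rangle$. Moreover, for antisymmetric $\Theta$ and $\Psi$,
\[
\langle\Theta,T^{\rm jump}\Psi\rangle=N\sum_{j\ge2}\big\langle\Theta,\beta_j\one_I(y_j)B^{(1)}_{y_j}\Psi\big\rangle .
\]
In the $j$-th term we freeze $y_j$. Then $B_{y_j}$ is a fixed operator, and $\Theta,\Psi$ are antisymmetric in the other $N-1$ variables. We apply Lemma \ref{lem:pauli} i) with $n=N-1$, and then the Cauchy--Schwarz inequality in $y_j$. This bounds the term by
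\[
\frac C{N(N-1)}\|\one_I(y_j)\Theta\|\,\|\one_I(y_j)\Psi\| .
\]
Also, $|\langle\Theta,\pi_z^{(i)}r_i\Psi\rangle|\le\frac CN\|\one_I(y_i)\Theta\|\|\one_I(y_i)\Psi\|$. Therefore $T'=T^{\rm jump}+\sum_i\pi_z^{(i)}r_i$ satisfies
\[
|\langle\Theta,T'\Psi\rangle|\le C\langle\Theta,n_I\Theta\rangle^{1/2}\langle\Psi,n_I\Psi\rangle^{1/2}.
\]
All the kernels involved are supported in $I\times I$, so $T'$ commutes with $n_I$. On the eigenspace $n_I=k/N$, its norm is at most $Ck/N$. Hence $T'=T''n_I$ with $\|T''\|\le C$, and \eqref{eq:split} yields
\[
\|T_z\|_R\le\|\cE[\sigma_Y](q_-)-E_t(q)\|_R+C\|n_I\|_R+C\sqrt\hbar .
\]
By Lemma \ref{lem:force} ii), Minkowski's inequality and the Lipschitz bound on $E_t$, the first term is at most $C(\kol_t(R)+\sqrt\hbar)$. For the second, we use that the limit density is bounded:
\[
\|n_I\|_R\le2\kol_t(R)+\sigma_t(I)\le2\kol_t(R)+2S\sqrt\hbar .
\]
This proves \eqref{eq:Tz}. Since $\kol_t(R)\le1$ for all states, $T_z$ is also bounded, uniformly in $z$.
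\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q}]
Write $\disc(t)=\disc(R_t,g_t)$ and $\kol(t)=\kol_t(R_t)$. Both are lower semicontinuous in $t$. They are also bounded: for $\disc(t)$, use
\[
\EE_R\Big|\int b\de\nu_Z\Big|^2\le\tr(RA[b^2])\le\frac{\|b\|_2^2}{2\pi}.
\]

\emph{Proof of i).} Take $b$ as in \eqref{eq:disc}, and set $b_s=b\circ\Phi_{t,s}$ for $0\le s\le t$. This function is Lipschitz in $(s,z)$ and compactly supported. By Theorem \ref{thm:wp},
\[
\partial_sb_s+p\,\partial_qb_s-E_s\,\partial_pb_s=0\quad\text{a.e.},\qquad\|\nabla b_s\|_1\le C,
\]
and $c=\int b_sg_s$ does not depend on $s$. Lemma \ref{lem:comm} then gives
\[
\mathcal U_t^*(A[b]-c)\,\mathcal U_t=A[b_0]-c+\int_0^t\mathcal U_s^*\mathcal R_s[b_s]\,\mathcal U_s\de s .
\]
We take the seminorm $\|\cdot\|_{R_0}$, noting that $\|\mathcal U_s^*B\mathcal U_s\|_{R_0}=\|B\|_{R_s}$. Using Lemma \ref{lem:pauli} ii) at times $0$ and $t$, and taking the supremum over $b$, we find
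\begin{equation}
\label{eq:gr1}
\disc(t)\le C\eps_N+C\int_0^t\kol(s)\de s .
\end{equation}

To close the estimate, let $\ell\ge1$, $\Lambda=[-\ell,\ell]^2$ and $\tau(\ell)=\sup_{t\le T}g_t(\Lambda^c)$. With $\Lambda_y=\Lambda\cap\{q\le y\}$,
\[
|F_Q(y)-F_t(y)|\le|\nu_Z(\Lambda_y)-g_t(\Lambda_y)|+|\nu_Z(\Lambda)-g_t(\Lambda)|+2\tau(\ell).
\]
By \eqref{eq:per},
\begin{equation}
\label{eq:KQ}
\widetilde\kol(t):=\sup_y\big(\EE_{R_t}|F_Q(y)-F_t(y)|^2\big)^{1/2}\le16\,\ell\,\disc(t)+2\tau(\ell).
\end{equation}
The coupling \eqref{eq:couple} and Lemma \ref{lem:force} iv) give
\begin{equation}
\label{eq:KY}
\kol(t)\le2\widetilde\kol(t)+S\sqrt\hbar .
\end{equation}
Inserting these bounds in \eqref{eq:gr1} and applying Gr\"onwall's lemma, we get
\[
\disc(t)+\widetilde\kol(t)+\kol(t)\le C\e^{C\ell}\big(\eps_N+\tau(\ell)\big).
\]
If $f_0$ has compact support, then $\tau(\ell)=0$ for a fixed $\ell$. In general $\tau(\ell)\le C\e^{-\ell^2/C}$, and we take $\ell=1+\sqrt{C|\log\eps_N|}$. In both cases the three quantities are at most $C\eta_N$.

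\emph{Proof of ii).} The function $b(q,p)=\psi(X_t(q),p)$ satisfies $\|\nabla b\|_1\le C_\psi$ and $\int bg_t=\int\psi f_t$. Moreover,
\[
\Big|\int\psi\de\mu_Z-\int b\de\nu_Z\Big|\le\frac{a\Lip(\psi)}N\sum_k\Big|\frac kN-F_t(q_{(k)})\Big| .
\]
For $0<m<1$, let $\xi_m$ be the largest point where $F_t=m$. The empirical measure of the numbers $F_t(q_i)$ has distribution function $m\mapsto F_Q(\xi_m)$. We compare it with the uniform law on $[0,1]$. The $L^1$ distance between quantile functions equals the $L^1$ distance between distribution functions, so
\[
\frac1N\sum_k\Big|\frac kN-F_t(q_{(k)})\Big|\le\frac1N+\int_0^1|F_Q(\xi_m)-F_t(\xi_m)|\de m .
\]
The $L^2$ norm of the right-hand side is at most $N^{-1}+\widetilde\kol(t)$. Together with i), this proves the first bound. For the second, repeat the argument with $Y$ in place of $Q$, and use
\[
\int\chi\circ X_t\de(\sigma_Y-\sigma_t)=-\int(\chi\circ X_t)'\,(F_Y-F_t)\de y .
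\]
This term has seminorm at most $\|\chi'\|_1\kol(t)$.

\emph{Proof of iii).} The assumption is equivalent to $\nu_Z\to g_0$ in probability. Set $D[b]=A[b]-\int bg_0$. By Lemma \ref{lem:pauli} ii), it suffices to show that $\|D[b]\|_{R_0}\to0$, uniformly over the functions in \eqref{eq:disc}. Let $\Lambda$ be a large square.

The operator $\dG(\pi_z)$ is an orthogonal projection, and $(2\pi)^{-1}\tr(R_0\dG(\pi_z))$ is the density of $z_1$. Since $\|b\|_2\le1$, the Cauchy--Schwarz inequality gives
\[
\|D[b\one_{\Lambda^c}]\|_{R_0}\le\big(\EE_{R_0}\nu_Z(\Lambda^c)\big)^{1/2}+Cg_0(\Lambda^c)^{1/2}.
\]
As $N\to\infty$, the right-hand side tends to a limit that is small when $\Lambda$ is large.

The functions $b\one_\Lambda$ form a precompact subset of $L^1$, by Rellich's theorem. For every $h\in L^1$ we have $\|D[h]\|\le C\|h\|_1$. For continuous, compactly supported $h$, the assumption and Lemma \ref{lem:pauli} ii) give $\|D[h]\|_{R_0}\to0$. Hence $\|D[b\one_\Lambda]\|_{R_0}\to0$ uniformly in $b$. So $\eps_N\to0$, and the last claim follows from ii).
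\end{proof}

\section{Initial states and quenches from the ground state}
\label{sec:5}

By Lemma \ref{lem:pauli} i), the limit of quantum states must satisfy $g_0\le1/(2\pi)$, that is, $2\pi f_0\le1-a\rho_0$. There is no other restriction.

\begin{prop}
\label{prop:states}
If $f_0$ is admissible and $2\pi f_0\le1-a\rho_0$, there are states $R$ with $\disc(R,g_0)\le CN^{-1/2}$.
\end{prop}

\begin{proof}
The operator $\gamma=\Op(2\pi g_0)$ satisfies $0\le\gamma\le1$ and $\tr\gamma=N$. We use Lieb's construction \cite{Li}. For every such $\gamma$ it gives an $N$-fermion state $R$ whose one-particle density matrix is $\gamma$, and whose two-particle density matrix, normalized to $N(N-1)$, is at most $(1-\mathrm{Ex})\,\gamma\otimes\gamma$. Here $\mathrm{Ex}$ exchanges the two variables. For a trace class $B\ge0$ it follows that
\[
\tr\big(R\,\dG(B)^2\big)\le\tr(\gamma B^2)+(\tr\gamma B)^2-\tr(\gamma B\gamma B)\le\tr B^2+(\tr\gamma B)^2 .
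\]
Take $b$ as in \eqref{eq:disc} and $B=\Op(b_\pm)$, where $b_\pm$ are its positive and negative parts. Since $\tr B^2\le N/(2\pi)$, we obtain $\|A[b]-\tr(RA[b])\|_R\le CN^{-1/2}$.

The mean is $\tr(RA[b])=\int g_0\,(b*k_\hbar)$, where
\[
k_\hbar(z)=(2\pi\hbar)^{-1}|\langle\varphi_z,\varphi_0\rangle|^2=\hbar^{-1}k(z/\sqrt\hbar)
\]
and $k$ is an even probability density in the Schwartz class. As $\|b*k_\hbar-b\|_1\le C\sqrt\hbar$, the mean is within $C\sqrt\hbar$ of $\int bg_0$. Lemma \ref{lem:pauli} ii) concludes the proof.
\end{proof}

We now turn to the usual experimental protocol, in which the gas is cooled in a trap $V_0$ and the trap is then changed to $V$. Let
\[
e(\rho)=\frac{\pi^2\rho^3}{6(1-a\rho)^2},\qquad
\mathcal I(\rho)=\int\Big(e(\rho)+V_0\rho+\frac12\rho\,(W*\rho)\Big)\de x .
\]

\begin{thm}[Quench from the ground state]
\label{thm:gs}
Let $V_0\in C^2(\R)$ have bounded second derivative and tend to $+\infty$ at infinity. Let $W$ be of positive type, for example $W=0$. Then $\mathcal I$ has a unique minimizer $\rho_0$ among the probability densities with $a\rho<1$ almost everywhere. The profile
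\[
f_0(x,p)=\frac{1-a\rho_0(x)}{2\pi}\,\one\Big\{|p|<\frac{\pi\rho_0(x)}{1-a\rho_0(x)}\Big\}
\]
is admissible and compactly supported. If $R_0$ is the ground state of \eqref{eq:H} with $V_0$ in place of $V$, then $\disc(R_0,g_0)\to0$. Hence the evolution in the potential $V$ converges, for all times, to the solution of \eqref{eq:GHD} with datum $f_0$.
\end{thm}

\begin{oss}
Suppose that, on some time interval, $f_t$ has the above form with $p-u_t(x)$ in place of $p$. Integrating \eqref{eq:GHD} against $1$ and $p$ gives the isentropic Euler system
\[
\partial_t\rho+\partial_x(\rho u)=0,\qquad
\partial_t(\rho u)+\partial_x\Big(\rho u^2+\frac{\pi^2\rho^3}{3(1-a\rho)^3}\Big)=-\rho\,(V'+W'*\rho).
\]
These solutions are the quantum counterpart of the monokinetic ones in \cite{BPR}. Theorem \ref{thm:q} remains valid after the boundary of the Fermi sea folds and this form is lost.
\end{oss}

\begin{proof}[Proof of Theorem \ref{thm:gs}]
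We follow the semiclassical variational scheme of \cite{FLS}. Let $g$ be a probability measure on $\R^2$ whose first marginal has distribution function $F$. Set $\zeta(m)=F^{-1}(m)+am$ and
\[
\cH(g)=\int\frac{p^2}2\de g+\int_0^1V_0(\zeta(m))\de m+\frac12\int_0^1\!\!\int_0^1W\big(\zeta(m)-\zeta(m')\big)\de m\de m' .
\]
Weak convergence implies almost everywhere convergence of quantile functions. So $\cH$ is lower semicontinuous. It is also bounded below and has compact sublevel sets.

\emph{The minimizer.} The functional $\cH$ attains its minimum on $\{g\le1/(2\pi)\}$. For a given marginal $\sigma$, the kinetic energy is minimized only by $g=(2\pi)^{-1}\one\{|p|<\pi\sigma(y)\}$. Its value is then $\frac{\pi^2}6\int\sigma^3\de y=\int e(\rho)\de x$, so that $\cH(g)=\mathcal I(\rho)$. The correspondence $\sigma\leftrightarrow\rho$ is a bijection between all probability densities and those with $a\rho<1$ almost everywhere. Since $\mathcal I$ is strictly convex, the minimizers $\rho_0$ and $g_0$ are unique. The Euler--Lagrange equation is
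\[
e'(\rho_0)=(\lambda-V_0-W*\rho_0)_+
\]
for some $\lambda\in\R$. The function $e'$ increases from $0$ to $+\infty$ on $[0,1/a)$. Hence $\rho_0$ has compact support and $\|a\rho_0\|_\infty<1$.

\emph{Comparison of energies.} Let $\mathsf e(R)$ be the energy per particle of a state $R$ in the trap $V_0$. If it is finite, then
\begin{equation}
\label{eq:en}
|\EE_R\cH(\nu_Z)-\mathsf e(R)|\le CN^{-1/2}\big(1+|\mathsf e(R)|\big).
\end{equation}
Indeed, the kinetic terms differ by $\hbar\|\varphi'\|_2^2/2$. Under the coupling \eqref{eq:couple}, the function $\zeta$ associated with $\nu_Z$ is within $\sqrt\hbar+a/N$ of $x_k$ on $(\frac{k-1}N,\frac kN]$. It remains to use that $W$ is bounded and Lipschitz, that $V_0''$ is bounded, and that $|V_0'|^2\le2\|V_0''\|_\infty(V_0-\inf V_0)$.

For the states of Proposition \ref{prop:states} with profile $g_0$, each $z_i$ has density $g_0*k_\hbar$. So the $q_i$ stay in a fixed compact set, and the mean kinetic energy converges. Since $\nu_Z\to g_0$ in probability, $\EE\cH(\nu_Z)\to\cH(g_0)$. By \eqref{eq:en} and the variational principle, the ground states satisfy
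\[
\limsup_{N\to\infty}\EE_{R_0}\cH(\nu_Z)\le\cH(g_0).
\]

\emph{Conclusion.} The laws of $\nu_Z$ are therefore tight, and any limiting random measure $g$ satisfies $\EE\cH(g)\le\cH(g_0)$. Let $b\ge0$ be continuous with compact support, and let $n\ge1$. The terms with $n$ distinct particles agree in the two expansions below, so
\[
\EE_{R_0}\Big(\int b\de\nu_Z\Big)^n=\tr\big(R_0A[b]^n\big)+O(N^{-1})\le\Big(\frac{\|b\|_1}{2\pi}\Big)^n+O(N^{-1}).
\]
Letting $N\to\infty$ and then $n\to\infty$ gives $\int b\de g\le\|b\|_1/(2\pi)$ almost surely. Using countably many $b$, we get $g\le1/(2\pi)$ almost surely. Hence $g=g_0$ almost surely, and $\nu_Z\to g_0$ in probability. Theorem \ref{thm:q} iii) completes the proof.
\end{proof}

\section*{Appendix: proof of Theorem \ref{thm:wp}}

We first show that $f$ solves \eqref{eq:GHD} if and only if its contracted profile solves
\begin{equation}
\tag{A.1}\label{eq:vlasov}
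\partial_tg+p\,\partial_yg-\cE[\sigma_t]\,\partial_pg=0 .
\end{equation}
Let $f$ be a solution. Since $\int v^{\rm eff}f\de p=j$, the Gaussian bound allows us to integrate \eqref{eq:GHD} in $p$. This shows that $G_t(x)$ is Lipschitz, with $\partial_xG=\rho$ and $\partial_tG=-j$. So $(t,x)\mapsto(t,x-aG_t(x))$ is bi-Lipschitz. For a compactly supported Lipschitz test function $\chi$, set $\psi(t,x,p)=\chi(t,x-aG_t(x),p)$. Almost everywhere,
\[
\partial_t\psi+v^{\rm eff}\partial_x\psi=\partial_t\chi+\big(aj+(1-a\rho)v^{\rm eff}\big)\partial_y\chi=\partial_t\chi+p\,\partial_y\chi .
\]
As $f\de x\de p=g\de y\de p$, we obtain \eqref{eq:vlasov}.

Conversely, let $g$ solve \eqref{eq:vlasov} with a uniform Gaussian bound, and set $\iota=\int pg\de p$. Then $X_t(y)$ is Lipschitz, with $\partial_yX=1+a\sigma$ and $\partial_tX=-a\iota$. The same computation gives \eqref{eq:GHD}, because $p(1+a\sigma)-a\iota=v^{\rm eff}$.

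We now solve \eqref{eq:vlasov}. Let $\mathcal X_L$ be the set of families $(F_t)_{t\le T}$ of $L$-Lipschitz distribution functions that are continuous in $t$ for the uniform norm. It is complete for the uniform distance. For $F\in\mathcal X_L$, Lemma \ref{lem:force} shows that the associated field is continuous, and $C(1+L)$-Lipschitz in $y$. It is also bounded by $C(1+|y|)$, with $C$ independent of $L$. Hence the flow is area-preserving and satisfies
\[
1+|\Phi_{t,s}(z)|\le\e^{CT}(1+|z|),\qquad s,t\in[0,T].
\]
The push-forward $\tilde g_t=g_0\circ\Phi_{0,t}$ thus has a Gaussian bound that does not depend on $F$ or $L$. Its spatial density is at most some $L_0$. For $L\ge L_0$, the distribution functions $\tilde F_t$ of these densities define a map $F\mapsto\tilde F$ from $\mathcal X_L$ to itself.

Take $F^1,F^2\in\mathcal X_L$. Lemma \ref{lem:force} iv), followed by item ii) and Gr\"onwall's lemma, gives
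\[
\|\tilde F^1_t-\tilde F^2_t\|_\infty\le L_0\sup_z|\Phi^1_{t,0}(z)-\Phi^2_{t,0}(z)|\le C_L\int_0^t\|F^1_s-F^2_s\|_\infty\de s .
\]
An iterate of the map is a contraction, so there is a unique fixed point. It yields a solution with all the stated properties.

Finally, the distribution functions of any solution belong to $\mathcal X_L$ for $L$ large. A weakly continuous solution of a linear continuity equation with a Lipschitz field is the push-forward of its datum by the flow \cite[Section 8.1]{AGS}. So every solution gives a fixed point, which proves uniqueness.
\qed

\end{document}
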